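\documentclass[10pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{procedure}[theorem]{Algorithm}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\title{Fractional coloring via a first moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dhawan recently used entropy to extend the Martinsson--Steiner bound on the
fractional chromatic number of triangle-free $d$-degenerate graphs to locally
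$k$-colorable graphs and to uniform hypergraphs of girth at least $4$. We
derive both extensions, together with their algorithmic and local-demand
forms, from one inequality whose proof takes about a page. The proof is a
weighted first moment count of edges. It needs no entropy, equalizing coin
flips, or auxiliary random process.

Nothing is lost in the constants. For hypergraphs we recover the stronger
theorem of Yu and Zhang, which assumes only triangle-freeness. For locally
$k$-colorable graphs we improve Dhawan's constant by a factor that tends to
$2$ as $k\to\infty$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Background and main results}

A set of vertices in a graph or hypergraph $H$ is \emph{independent} if it
contains no edge. The \emph{fractional chromatic number} $\chi_f(H)$ is the
least $t$ for which some random independent set contains each vertex with
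probability at least $1/t$. We call $H$ \emph{$d$-degenerate} if it has a
vertex ordering, a \emph{degeneracy ordering}, in which no vertex is the last
vertex of more than $d$ edges.

Johansson~\cite{Joh} showed that triangle-free graphs of maximum degree
$\Delta$ have chromatic number $O(\Delta/\log\Delta)$. Harris~\cite{Har}
conjectured that, for fractional coloring, degeneracy can take the place of
maximum degree. Martinsson and Steiner proved this.

\begin{theorem}[\cite{MS}]\label{thm:MS}
Triangle-free $d$-degenerate graphs $G$ satisfy
$\chi_f(G)\le(4+o(1))\frac{d}{\log d}$.
\end{theorem}

Dhawan~\cite{Dha} gave an entropy proof of Theorem~\ref{thm:MS} and extended
it in two directions, strengthening independence number bounds of
Alon~\cite{Alon} and of Ajtai, Koml\'os, Pintz, Spencer, and
Szemer\'edi~\cite{AKPSS}. The purpose of this note is to give a single short
proof of both extensions.

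The first concerns \emph{locally $k$-colorable} graphs, in which every
neighborhood induces a $k$-colorable subgraph. Put
\begin{equation}\label{eq:ck}
  c(k,\eta)\coloneqq\frac1\eta\log\frac{k}{1-\eta}
  \qquad\text{and}\qquad
  c_k\coloneqq\inf_{0<\eta<1}c(k,\eta).
\end{equation}
Letting $\eta\to0$ shows that $c_1=1$. Taking $\eta=1/2$ shows that
$c_k\le2\log(2k)$, and taking $\eta=1-1/\log k$ shows that
$c_k=(1+o(1))\log k$ as $k\to\infty$.

\begin{theorem}\label{thm:graph}
Let $\eps>0$ and $k\in\N$, and let $d$ be large enough in terms of $\eps$ and
$k$. Every $n$-vertex $d$-degenerate locally $k$-colorable graph $G$ satisfies
\[\chi_f(G)\le(4+\eps)\,c_k\,\frac{d}{\log d}.\]
Furthermore, one can sample in time $\mathrm{poly}(n,d)$ an independent set
$I$ with
\[\Pr[v\in I]\ge(1-\eps)\frac{\log d}{4c_k\,d}\qquad\text{for all }v\in V(G).\]
\end{theorem}

Since $4c_k\le8\log(2k)$, this contains \cite[Theorem~1.2]{Dha}. The case
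$k=1$ is Theorem~\ref{thm:MS}. As in the algorithm of~\cite{Dha}, a proper
$k$-coloring of each neighborhood is fixed in advance, and finding these
colorings is not counted in the running time, here or in
Theorem~\ref{thm:local}.

The second extension concerns hypergraphs. Following Cooper and
Mubayi~\cite{CM}, a \emph{triangle} consists of distinct edges $e,f,g$ and
distinct vertices $x,y,z$ such that $\{y,z\}\subseteq e$,
$\{x,y\}\subseteq f$, $\{x,z\}\subseteq g$, and none of $x,y,z$ lies in all
three edges. A triangle is a Berge $3$-cycle, so hypergraphs of girth at least
$4$ are triangle-free.

\begin{theorem}\label{thm:hyper}
Let $\eps>0$, let $r\ge2$ be an integer, and let $d$ be large enough in terms
of $\eps$ and $r$. Every $n$-vertex $d$-degenerate triangle-free $r$-uniform
hypergraph $H$ satisfies
\[\chi_f(H)\le(1+\eps)\,\frac{r}{r-1}
  \left(r(r-1)\frac{d}{\log d}\right)^{\frac1{r-1}}.\]
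Furthermore, one can sample in time $\mathrm{poly}(n,d)$ an independent set
$I$ with
\[\Pr[v\in I]\ge(1-\eps)\left(1-\frac1r\right)
  \left(\frac{\log d}{r(r-1)\,d}\right)^{\frac1{r-1}}
  \qquad\text{for all }v\in V(H).\]
\end{theorem}

Dhawan \cite[Theorem~1.4]{Dha} proved this for girth at least $4$, with
$r(r-1)^2$ in place of $r(r-1)$. The stronger bound stated here is due to Yu
and Zhang~\cite{YZ}; our contribution to it is the proof.

\subsection{Fractional coloring with local demands}

In the framework of Kelly and Postle~\cite{KP}, each vertex has its own target
probability. Given $\phi\colon V(H)\to[0,1]$, a \emph{$\phi$-coloring} of $H$
is a random independent set $I$ with $\Pr[v\in I]\ge\phi(v)$ for all $v$. The
next result contains \cite[Theorems~1.9 and~1.10]{Dha}. The bound in its second
part again appears in~\cite{YZ}. For other recent work on local demands,
see~\cite{Dav,DDMNS}.

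\begin{theorem}\label{thm:local}
Let $\eps>0$, let $k\ge1$ and $r\ge2$ be integers, and let $H$ be an
$n$-vertex hypergraph whose minimum degree is large enough in terms of these
parameters. In each of the following cases, $H$ has a $\phi$-coloring that can
be sampled in time $\mathrm{poly}(n)$.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=3pt]
\item $H$ is a locally $k$-colorable graph and, for all $v$,
\[\phi(v)\le(1-\eps)\frac{\log\deg(v)}{4c_k\deg(v)}.\]
\item $H$ is triangle-free and $r$-uniform and, for all $v$,
\[\phi(v)\le(1-\eps)\left(1-\frac1r\right)
  \left(\frac{\log\deg(v)}{r(r-1)\deg(v)}\right)^{\frac1{r-1}}.\]
\end{enumerate}
\end{theorem}

\subsection{Notation and terminology}

Logarithms are natural, and $[k]=\{1,\dots,k\}$. Hypergraphs are finite, and
their edges have at least two vertices. Suppose that $V(H)$ is linearly
ordered. An edge $e$ \emph{ends in $(u,v)$} if $u<v$ are its last two vertices,
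and then we write $e^\circ\coloneqq e\setminus\{u,v\}$. Let $E_L(v)$ be the set
of edges whose last vertex is $v$, and let
\[N_R(u)\coloneqq\{v:\text{some edge ends in }(u,v)\}.\]
In a graph, $e^\circ$ is empty and $N_R(u)$ is the set of later neighbors
of $u$.

\subsection{Proof overview}

Our model is the basic alteration argument (see \cite[\S1.1]{Dha}). In an
ordered $r$-uniform hypergraph, pick each vertex with probability $\alpha$, and
discard $v$ if all other vertices of some edge in $E_L(v)$ were picked. If
$|E_L(v)|\le d$, the expected number of such edges is at most $d\alpha^{r-1}$.
So $v$ ends up in the set with probability at least
$\alpha(1-d\alpha^{r-1})$.

We gain a logarithm by letting a vertex withstand many such edges. We visit the
vertices in order and \emph{activate} each with probability proportional to its
weight, which is initially $\alpha$. An active vertex joins $I$ with
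probability $\eta$. An edge $e$ ending in $(u,v)$ is \emph{critical} if
$e^\circ\subseteq I$ and $u$ is active. When this happens, $v$ stakes its weight
on a fair bet, which it always loses if $u$ joins $I$. The weight is multiplied
by a fixed constant $\lambda$ if $v$ wins and by $0$ otherwise. Thus the mean
weight stays equal to $\alpha$, and the only loss comes from weights too large
to be used as probabilities. To become that large, the weight must survive
more than $L=\log_\lambda(\eta/\alpha)$ bets. The first moment of the number of
critical edges, taken with this weight, then gives
\[\Pr[v\in I]\ge\alpha\left(1-\frac{d\alpha^{r-1}}{\eta L}\right).\]

\subsubsection*{Relation to earlier proofs}
The procedure is assembled from known parts. Visiting the vertices in order
with mean-preserving weights is the method of Martinsson and
Steiner~\cite{MS}, and such weights go back to Johansson
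(see~\cite{Joh,BGG}). For $\eta=1/2$, our bet is the update that
Dhawan~\cite[\S3]{Dha} applies to small weights in locally colorable graphs.
Acting on a hyperedge only at its second-to-last vertex is an idea of Yu and
Zhang~\cite{YZ} and, independently, of Dhawan, Li, Methuku, Vo, and
Yuan~\cite{DLMVY}. Bounding the selection probability while leaving the weight
unbounded is also done in~\cite{MS,YZ}.

What we add is the observation that one bet with fixed odds handles every
setting once $\eta$ is left free, together with a direct analysis of it. The
proof in~\cite{Dha} uses a separate algorithm for each setting. It truncates the
weights, corrects their means by equalizing coin flips, and follows an entropy
and an energy through every case of the update rule. The simplest proof of the
hypergraph bound that we know of is that of~\cite{YZ}, which does not cover
locally colorable graphs. Like~\cite{MS}, it builds a modified process for each
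target vertex and estimates a nonlinear function of the weight in that process.
In our procedure a nonzero weight is $\alpha$ times a power of $\lambda$, so it
is enough to count critical edges. The one estimate this requires,
Lemma~\ref{lem:edge}, is the counterpart of the energy bound of~\cite{Dha} and
the auxiliary product of~\cite{YZ}. We prove it by regrouping the factors that
define the weights.

\subsection*{Structure of the paper}
In \S\ref{sec:deduce} we state the key inequality and deduce
Theorems~\ref{thm:graph}--\ref{thm:local} from it. We prove the inequality in
\S\ref{sec:proof} and close with two remarks in \S\ref{sec:conclude}.

\section{Graphs and hypergraphs: proofs of
Theorems~\ref{thm:graph}--\ref{thm:local}}\label{sec:deduce}

Local colorability and triangle-freeness enter only through the following
property. For $k=1$ it is the notion of a good order from~\cite{YZ}.

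\begin{definition}\label{def:sep}
An ordered hypergraph is \emph{$k$-separated} if for every vertex $x$ there is
a map $\psi_x\colon N_R(x)\to[k]$ that is injective on $e\cap N_R(x)$ for each
edge $e$ not containing $x$.
\end{definition}

\begin{proposition}\label{prop:key}
Let $H$ be a $k$-separated ordered hypergraph, let $0<\eta<1$, and let
$0<\alpha_v<\eta$ for each vertex $v$. Then Algorithm~\ref{alg} outputs an
independent set $I$ such that, for every vertex $v$,
\begin{equation}\label{eq:key}
  \Pr[v\in I]\ge\alpha_v\left(1-\frac{c(k,\eta)}{\log(\eta/\alpha_v)}
  \sum_{e\in E_L(v)}\ \prod_{z\in e\setminus\{v\}}\alpha_z\right).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:graph}--\ref{thm:local}]
A locally $k$-colorable graph is $k$-separated in any ordering: take $\psi_x$
to be the restriction of a proper $k$-coloring of the neighborhood of $x$.

A triangle-free hypergraph is $1$-separated in any ordering, as noted
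in~\cite{YZ}. Indeed, suppose that $x\notin e$ and that $y<z$ both lie in
$e\cap N_R(x)$. Choose edges $f$ and $g$ ending in $(x,y)$ and $(x,z)$,
respectively. Then $x\notin e$, $z\notin f$ and $y\notin g$, so $e,f,g$ form a
triangle.

We can therefore treat all cases together, with $r=2$ for locally colorable
graphs and $k=1$ for triangle-free hypergraphs. For Theorems~\ref{thm:graph}
and~\ref{thm:hyper}, take a degeneracy ordering and set $d_v=d$. For
Theorem~\ref{thm:local}, order the vertices by nonincreasing degree and set
$d_v=\deg(v)$. Either way, $d_v$ is large, it is nonincreasing along the
ordering, and $|E_L(v)|\le d_v$.

We may assume that $\eps<1$. Fix a rational $\eta\in(0,1)$ such that
$c\coloneqq c(k,\eta)\le c_k/(1-\eps/2)$, and put
\[\alpha_v\coloneqq\left(\frac{\log d_v}{c\,r(r-1)\,d_v}\right)^{\frac1{r-1}}.\]
These numbers are less than $\eta$ and nondecreasing along the ordering. Hence
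\[c\sum_{e\in E_L(v)}\ \prod_{z\in e\setminus\{v\}}\alpha_z
  \le c\,d_v\alpha_v^{r-1}=\frac{\log d_v}{r(r-1)},
  \qquad\text{while}\qquad
  \log\frac{\eta}{\alpha_v}=(1+o(1))\frac{\log d_v}{r-1}\]
as $d_v\to\infty$. Proposition~\ref{prop:key} now gives
\[\Pr[v\in I]\ge\left(1-\frac1r-o(1)\right)\alpha_v
  \ge(1-\eps)\left(1-\frac1r\right)
  \left(\frac{\log d_v}{c_k\,r(r-1)\,d_v}\right)^{\frac1{r-1}}.\]
This is the required probability in every case. The bounds on $\chi_f$ follow
by applying it with a smaller $\eps$.

Algorithm~\ref{alg} uses $O(n+r|E(H)|)$ arithmetic operations and random draws.
Here $|E(H)|\le n^r$ always, and $|E(H)|\le dn$ in the degenerate case. To
control the size of the numbers, round each $\alpha_v$ down to a rational with
$O(\log d_v)$ bits and relative error at most $1/d_v$. This can only increase
the bracket in~\eqref{eq:key}, so its effect is absorbed by the $o(1)$ term.
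All weights and probabilities in the algorithm are then rationals of polynomial
bit length.
\end{proof}

\section{The independent set procedure: proof of
Proposition~\ref{prop:key}}\label{sec:proof}

Fix maps $\psi_x$ as in Definition~\ref{def:sep}, and let
$\lambda\coloneqq k/(1-\eta)$. Note that $\lambda>1$ and $\eta+k/\lambda=1$.

\begin{procedure}\label{alg}
Start with $I=\emptyset$ and with multipliers $M(x,y)=1$ for all vertices
$x,y$. For each vertex $x$ in order, carry out the following, which we call
\emph{step $x$}.
\begin{enumerate}[itemsep=3pt]
\item Compute the \emph{weight} $w(x)\coloneqq\alpha_x\prod_{u<x}M(u,x)$.
Declare $x$ \emph{active} with probability $\min\{w(x)/\eta,\,1\}$. If $x$ is
not active, the step ends here.
\item Draw a label $\ell(x)$, equal to $0$ with probability $\eta$ and to each
element of $[k]$ with probability $1/\lambda$. If $\ell(x)=0$, add $x$ to $I$.
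\item For each $y$ in the set
\[T(x)\coloneqq\{y:\text{some edge $e$ ending in $(x,y)$ has }
  e^\circ\subseteq I\}\subseteq N_R(x),\]
put $M(x,y)\coloneqq\lambda\cdot\ind{\ell(x)=\psi_x(y)}$.
\end{enumerate}
\end{procedure}

From now on $I$ and $M$ denote the final values. The set $T(x)$ makes sense
whether or not $x$ is active, and both $w(x)$ and $T(x)$ are determined before
step $x$. Also, $M(x,y)=1$ whenever $y\le x$.

The set $I$ is independent. Indeed, if $e$ ends in $(u,v)$ and
$e\setminus\{v\}\subseteq I$, then $v\in T(u)$ and $\ell(u)=0$. So $M(u,v)=0$
and $w(v)=0$, and $v$ is not activated.

Write $\E_x$ for expectation conditional on all steps before $x$. A label takes
any given value in $[k]$ with probability $1/\lambda$. Therefore each $M(x,y)$
has mean $1$ given the earlier steps and given whether $x$ is active. It follows
that
\begin{equation}\label{eq:step}
  \E_x[M(x,y)]=1,\qquad
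  \E_x[\ind{x\in I}]=\eta\,\E_x[\ind{x\text{ is active}}M(x,y)]
  =\min\{w(x),\eta\}.
\end{equation}
We combine the steps using the following standard fact. It is proved by
averaging out the factors one at a time, from last to first.

\begin{fact}\label{fact:product}
For each vertex $x$, let $Y_x\ge0$ be a random variable determined by the end
of step $x$. If $\E_x[Y_x]\le1$ for all $x$, then $\E[\prod_xY_x]\le1$. If
$\E_x[Y_x]=1$ for all $x$, then $\E[\prod_xY_x]=1$.
\end{fact}

Taking $Y_x=M(x,v)$, we obtain
\begin{equation}\label{eq:mean}
  \E[w(v)]=\alpha_v.
\end{equation}

Call an edge $e$ ending in $(u,v)$ \emph{critical} if $e^\circ\subseteq I$ and
$u$ is active.

\begin{lemma}\label{lem:edge}
For every $e\in E_L(v)$, we have
$\displaystyle\E[w(v)\ind{e\text{ is critical}}]
\le\frac1\eta\prod_{z\in e}\alpha_z$.
\end{lemma}

\begin{proof}
Let $e$ end in $(u,v)$. With the convention $0/0=0$, define
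\[Y_x\coloneqq\begin{cases}
  \ind{x\in I}/w(x) & \text{if }x\in e^\circ,\\[2pt]
  \eta\,\ind{u\text{ is active}}\,M(u,v)/w(u) & \text{if }x=u,\\[2pt]
  1 & \text{if }x=v,\\[2pt]
  \prod_{z\in e}M(x,z) & \text{if }x\notin e.
\end{cases}\]
Each $Y_x$ is determined by the end of step $x$, and we claim that
$\E_x[Y_x]\le1$. For $x\in e$, this follows from~\eqref{eq:step}. Now let
$x\notin e$. Only the factors with $z\in e\cap T(x)$ can differ from $1$. If
there is at most one such $z$, then $\E_x[Y_x]=1$ by~\eqref{eq:step}. If there
are two or more, then they have different colors under $\psi_x$, and no label
matches them all. In that case $Y_x=0$ if $x$ is active and $Y_x=1$ otherwise.
This proves the claim.

Suppose that $e$ is critical. Every $x\in e^\circ$ has label $0$, so
$M(x,z)\le1$ for all $z$. Thus $M(u,v)$ is the only multiplier with both
arguments in $e$ that can exceed $1$, and
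\[\prod_{z\in e}w(z)
  =\Big(\prod_{z\in e}\alpha_z\Big)\prod_{x}\prod_{z\in e}M(x,z)
  \le\Big(\prod_{z\in e}\alpha_z\Big)\,M(u,v)\prod_{x\notin e}Y_x.\]
The vertices of $e\setminus\{v\}$ are active, so their weights are positive.
Dividing by these weights yields
\[w(v)\ind{e\text{ is critical}}
  \le\frac1\eta\Big(\prod_{z\in e}\alpha_z\Big)\prod_xY_x.\]
This holds trivially when $e$ is not critical, so Fact~\ref{fact:product}
completes the proof.
\end{proof}

Finally, fix a vertex $v$. Let $X$ be the number of critical edges in $E_L(v)$,
and let $L\coloneqq\log(\eta/\alpha_v)/\log\lambda>0$. A multiplier $M(u,v)$ is
at most $\lambda$, and it equals $1$ unless some critical edge ends in $(u,v)$.
Hence $w(v)\le\alpha_v\lambda^X$. It follows that
\[\min\{w(v),\eta\}\ge w(v)\left(1-\frac XL\right),\]
because $w(v)\le\eta$ when $X\le L$, and the right-hand side is at most $0$
when $X>L$. Taking expectations and using \eqref{eq:step}, \eqref{eq:mean} and
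Lemma~\ref{lem:edge}, we conclude that
\[\Pr[v\in I]=\E[\min\{w(v),\eta\}]
  \ge\alpha_v-\frac1{\eta L}\sum_{e\in E_L(v)}\ \prod_{z\in e}\alpha_z.\]
Since $1/(\eta L)=c(k,\eta)/\log(\eta/\alpha_v)$, this is~\eqref{eq:key}, and
Proposition~\ref{prop:key} is proved.\qed

\section{Concluding remarks}\label{sec:conclude}

Dhawan~\cite{Dha} notes that his argument needs the neighborhoods to be only
fractionally $k$-colorable. The same is true of the existence statements for
graphs here. An active vertex $x$ that does not join $I$ draws a random
independent subset $J$ of its neighborhood containing each neighbor with
probability exactly $1/k$. An active vertex that joins $I$ takes $J=\emptyset$.
With $M(x,y)=\lambda\ind{y\in J}$ for $y\in T(x)$, the proof in
\S\ref{sec:proof} goes through as before.

Longer arguments give better constants in some cases. Kuang, Lin, and
Wang~\cite{KLW} lowered the constant $4$ in Theorem~\ref{thm:MS} to $2.85$, and
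Martinsson and Steiner~\cite{MS} conjecture that the truth is $1$. For girth at
least $5$, second moment estimates give the optimal constant for both
graphs~\cite{ADN} and hypergraphs~\cite{DLMVY,YZ}. We have used only the first
moment of $X$, and we do not recover these refinements. It would be interesting
to know whether the simple form of the weights in Algorithm~\ref{alg} helps in
obtaining them.

\end{document}
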